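# A short proof of synchronization and ordering by noise for dynamic polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakhtin and Chen proved four properties of the Langevin dynamics of a semi-infinite directed polymer in a random potential. It preserves the Gibbs measures, is uniquely ergodic and mixing at each slope, satisfies the One Force–One Solution principle, and eventually orders any two initial conditions of different slopes. We give a short proof of all four. Its core is a comparison of pullback trajectories by Doob's inequality and Lévy's zero–one law. We use neither their assumption that the potential has large flat regions nor the uniqueness of Gibbs measures. The proof also covers stationary periodic potentials, for which they expected ordering to hold.

## 1. Introduction

### 1.1. Setting

A *path* is a real sequence $x=(x_k)_{k\ge1}$, with the convention $x_0=0$. Inequalities, infima, suprema, $\liminf$ and $\limsup$ of paths are coordinatewise. For $c\in\mathbb R$ we write $x+c=(x_k+c)_{k\ge1}$. Put

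$$\Delta_kx=x_{k-1}-2x_k+x_{k+1},\qquad \|x\|_\alpha=\sup_k|x_k|/k^\alpha\quad(\alpha\ge1).$$

A path is *tempered* if some $\|x\|_\alpha$ is finite. The space of paths of slope $v$ is $S(v)=\{x:x_k/k\to v\}$, with the metric $\|x-y\|_1$. It contains the ray $\ell_v=(vk)_{k\ge1}$.

Fix $\beta>0$ and let $\sigma=\sqrt{2/\beta}$. A *potential* is a sequence $F=(F_k)_{k\ge1}$ of $C^2$ functions on $\mathbb R$. Let $W_1,W_2,\dots$ be independent two-sided Brownian motions, independent of $F$, with law $\mathbb P$. The polymer dynamics is

$$dX_k=\big(\Delta_kX-F_k'(X_k)\big)\,dt+\sigma\,dW_k,\qquad k\ge1.\tag{1}$$

We write $\Phi_{s,t}x$ for the solution at time $t$ started from $x$ at time $s\le t$. It is constructed in §2.

A *global solution* is a process $(\zeta(t))_{t\in\mathbb R}$ such that, almost surely, $\Phi_{s,t}\zeta(s)=\zeta(t)$ for all $s\le t$. It is *nonanticipating* if $\zeta(t)$ is measurable with respect to the increments of $W$ before time $t$.

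A probability measure on paths is *Gibbs* (an infinite volume polymer measure) if, for every $n$, the conditional law of $(x_1,\dots,x_n)$ given $(x_k)_{k>n}$ has density proportional to $e^{-\beta H_n}$, where

$$H_n=\tfrac12\sum_{k=0}^n(x_{k+1}-x_k)^2+\sum_{k=1}^nF_k(x_k).$$

We make two assumptions on the random potential.

**(H)** The $F_k$ are i.i.d. stationary processes on $\mathbb R$, and $\exp(\eta\|F_1\|_{C^2[-1,1]})$ is integrable for some $\eta>0$.

**(E)** For each $v$, almost surely there is a Gibbs measure carried by $S(v)$.

Bakhtin and Li [2, Theorem 4.2] proved (E), together with uniqueness of that measure, when (H) holds, the law of $F$ is ergodic under spatial shifts, and $e^{-\beta F_1(0)}$ is integrable. Bakhtin and Chen [1] assume all these conditions and state their theorem in terms of this measure. Thus (H) and (E) hold in their setting.

### 1.2. Results

Consider the following properties of a potential $F$. Within them, "almost surely" refers to the noise $W$.

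**I. Invariance.** Every Gibbs measure is carried by tempered paths and is invariant for (1).

**II$_v$. Unique ergodicity and mixing.** The space $S(v)$ carries exactly one invariant probability measure $\mu_v$. For every $x\in S(v)$, the law of $\Phi_{0,t}x$ converges weakly in $S(v)$ to $\mu_v$ as $t\to\infty$.

**III$_v$. One Force–One Solution.** There is a stationary nonanticipating global solution $\xi^v(\cdot)$ in $S(v)$. Every stationary global solution in $S(v)$ coincides with it almost surely. Almost surely,

$$\lim_{s\to-\infty}\|\Phi_{s,t}x-\xi^v(t)\|_1=0\qquad\text{for all }x\in S(v),\ t\in\mathbb R.$$

**IV. Ordering by noise.** Almost surely, the following holds for all $u>v$, $x\in S(u)$ and $y\in S(v)$. The stopping time $\tau=\inf\{t\ge0:\Phi_{0,t}x\ge\Phi_{0,t}y\}$ is finite, and $\Phi_{0,t}x\ge\Phi_{0,t}y$ for all $t\ge\tau$.

**Theorem 1.** *Assume (H) and (E). Then I and IV hold for almost every $F$. For each $v\in\mathbb R$ and almost every $F$, properties II$_v$ and III$_v$ hold, and $\mu_v$ is the unique Gibbs measure on $S(v)$.*

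This contains the main theorem of [1], Theorem 1.1 there, including the precise forms given in its Sections 5–7. We deduce it from a statement about a single potential.

**Theorem 2.** *Let $F$ be a deterministic potential such that*

$$|F_k(r)|+|F_k'(r)|+|F_k''(r)|\le C\log(2+k+|r|)\qquad(k\ge1,\ r\in\mathbb R).\tag{G}$$

*Then I holds. Suppose also that*

$$S(w)\text{ carries an invariant probability measure for a dense set of }w\in\mathbb R.\tag{D}$$

*Then IV holds, and II$_v$ and III$_v$ hold for all but countably many $v$.*

### 1.3. Previous work and what is new

The only earlier proof I know is that of [1]. It assumes in addition that, for every $n$, the forces $F_1',\dots,F_n'$ are simultaneously arbitrarily small on arbitrarily long intervals.

That proof starts with IV. It establishes ordering for the discrete heat equation and steers two chains into a flat region by controlling infinitely many noise coordinates. It then compares them with the heat flow there, and obtains recurrence from an ergodic decomposition. From IV it deduces that sample measures have ordered supports, then that they are point masses, and finally that pullback trajectories converge.

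The general synchronization theorems for monotone systems [4, 6] assume mixing, which here is part of the conclusion.

We reverse the order of the argument. The main step, Lemma 4, shows directly that

$$\limsup_{t\to\infty}\Phi_{-t,0}\,y\ \le\ \liminf_{t\to\infty}\Phi_{-t,0}\,x$$

whenever $x$ has larger slope than $y$. Pullback convergence follows by squeezing, and II and IV are short corollaries. The heat equation analysis, the steering into flat regions, the recurrence argument and the analysis of sample measures are no longer needed.

The argument also gives more than [1].

- The flatness assumption is removed. In §7, which is not needed for Theorems 1 and 2, we verify (E) for stationary periodic potentials. For these, ordering was expected in [1, §1.2].
- From [2] we use only existence. Uniqueness of the Gibbs measure is a consequence, and the straightness estimates of [2] are not used.
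- Theorem 2 requires no randomness of the potential.

Several ingredients are borrowed. The use of truncations for existence and invariance follows [1], and the iteration in Lemma 1 is a standard device for infinite systems [7]. The martingale in Lemma 4 is the one behind sample measures [8]. Lemma 3 is related to the splitting condition of Dubins and Freedman [5], and upper and lower pullback limits are standard for monotone systems [3]. The shear argument of §6 is taken from [1], where it is traced to Howard and Newman.

## 2. The flow

In §§2–5 we prove Theorem 2, so $F$ is fixed and satisfies (G). We use two elementary facts.

**(S1)** If $x\in S(u)$, $y\in S(v)$ and $u>v$, then $x\ge y-c$ for all large $c$.

**(S2)** A subset of $S(v)$ is relatively compact if and only if it lies between two elements of $S(v)$. On such a set, coordinatewise convergence implies convergence in $S(v)$.

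Fact (S2) is the usual compactness criterion in $c_0$, because $x\mapsto(x_k/k-v)_k$ is an order-preserving isometry of $S(v)$ onto $c_0$. In particular $S(v)$ is Polish, and its Borel $\sigma$-field is generated by the coordinates.

By Borel–Cantelli, almost surely $\sup_{|t|\le T}|W_k(t)|=o(k)$ for every $T$. We consider only such $W$. A *solution* of (1) has continuous coordinates, satisfies (1) in integral form, and is locally bounded in time in some norm $\|\cdot\|_\alpha$. This class includes the solutions considered in [1].

The *$n$-th truncation* $X^n$ solves (1) for $k\le n$, with the coordinates $k>n$ frozen at their initial values.

**Lemma 1.** *For every $s$ and every tempered $x$ there is a unique solution $\Phi_{s,t}x=\Phi^W_{s,t}x$, $t\ge s$, starting from $x$. Moreover:*

*(a) It is the coordinatewise limit of the truncations, and its coordinates are continuous in $(s,t)$.*

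*(b) Let $\widetilde W_k(t)=W_k(t)+h_kt$, where $h\ge0$ has finite support. If $x\le y$, then $\Phi^W_{s,t}x\le\Phi^{\widetilde W}_{s,t}y$. In particular, $\Phi_{s,t}$ preserves order.*

*(c) The map $\Phi_{s,t}$ sends each $S(v)$ continuously into itself.*

*Proof.* Let $-T\le s\le t\le T$ and $\|x\|_\alpha\le R$. By (G), the drift in (1) has $\|\cdot\|_\alpha$-norm at most $C(1+\|X\|_\alpha)$. After subtracting the noise, a truncation is a finite-dimensional ODE with a locally Lipschitz right side of linear growth. So it is uniquely solvable, and its first $n$ coordinates are continuous in $(s,t,x_1,\dots,x_{n+1})$. Gronwall's lemma gives $\|X^n(t)\|_\alpha\le M$, where $M$ depends only on $F,W,T,\alpha,R$.

Now let $X,Y$ be bounded by $M$ in $\|\cdot\|_\alpha$ on $[s,T]$, with $X(s)\le Y(s)$. Suppose they satisfy (1) for $k\le n$, with noises $W$ and $\widetilde W$ respectively. Put $Z=X-Y$ and $m_k=\max_{j\le k}Z_j^+$.

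For $j\le n$ the function $Z_j$ is $C^1$. Whenever $Z_j>0$, the bound on $F_j''$ gives

$$\dot Z_j\le Z_{j-1}+Z_{j+1}+|F_j'(X_j)-F_j'(Y_j)|\le L_n\,m_{j+1},\qquad L_n=2+C\log(2+n+Mn^\alpha).$$

Hence $m_k(t)\le L_n\int_s^tm_{k+1}$ for $k\le n$. Iterating $n-k$ times,

$$X_k(t)-Y_k(t)\le 2Mn^\alpha\,\frac{(2TL_n)^{n-k}}{(n-k)!}.\tag{2}$$

For fixed $k$, the right side tends to $0$ as $n\to\infty$.

Applied to two solutions, (2) gives (b) and uniqueness. Applied in both orders to $X^n$ and $X^{n'}$ with $n'\ge n$, it shows that $X^n_k$ converges, uniformly in $s$, $t$ and $\|x\|_\alpha\le R$. The limit solves (1). This proves existence and (a). It also shows that $\Phi_{s,t}$ preserves coordinatewise convergence of $\|\cdot\|_\alpha$-bounded sequences.

For (c), let $x\in S(v)$ and $X(t)=\Phi_{s,t}x$, which is locally bounded in $\|\cdot\|_1$. Put $\lambda(t)=\limsup_k|X_k(t)-vk|/k$. We have $\Delta_k\ell_v=0$, while $F_k'(X_k)$ and $W_k$ are $o(k)$ locally uniformly in time. Fatou's lemma therefore gives $\lambda(t)\le4\int_s^t\lambda$. So $\lambda=0$, that is, $X(t)\in S(v)$.

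Finally, a convergent sequence in $S(v)$ lies between some $a,b\in S(v)$. Its image converges coordinatewise and lies between $\Phi_{s,t}a$ and $\Phi_{s,t}b$. By (S2), the image converges in $S(v)$. ∎

Uniqueness gives $\Phi_{t,t'}\Phi_{s,t}=\Phi_{s,t'}$. By (a), $\Phi_{s,t}x$ is jointly measurable in $(F,W,x)$ and depends on $W$ only through its increments on $[s,t]$. Hence the maps over non-overlapping time intervals are independent, and the law of the flow is invariant under time shifts.

The reflection $x\mapsto-x$, $W\mapsto-W$, $F_k(r)\mapsto F_k(-r)$ preserves (1), (G) and (D), and reverses order. We call this *symmetry*.

## 3. Gibbs measures are invariant

**Lemma 2.** *Property I holds.*

*Proof.* Let $\mu$ be Gibbs. Put $\bar x_k=(x_{k-1}+x_{k+1})/2$ and $N_k=2+k+|\bar x_k|$. Given all coordinates other than $x_k$, the variable $d=x_k-\bar x_k=-\Delta_kx/2$ has density proportional to $e^{-\beta d^2-\beta F_k(\bar x_k+d)}$.

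By (G), there is a constant $b$ with $e^{\beta|F_k(\bar x_k+d)|}\le N_k^b(1+|d|)^b$. So the conditional probability that $|d|>\log N_k$ is at most

$$CN_k^{2b}e^{-\beta(\log N_k)^2/2}\le C'N_k^{-2}\le C'k^{-2}.$$

By Borel–Cantelli, for $\mu$-a.e. $x$ we have $|\Delta_kx|\le C(x)\log N_k$ for all $k$.

Let $R_n=2+n+\max_{j\le n}|x_j|$, so that $N_k\le R_n$ for $k<n$. The identity $x_j=jx_1+\sum_{k<j}(j-k)\Delta_kx$ gives

$$R_n\le C'(x)\,n^2\log R_n\le C'(x)\,n^2\sqrt{R_n}.$$

Thus $R_n=O(n^4)$, and $x$ is tempered.

Given the frozen coordinates, the $n$-th truncation is the diffusion $dX=-\nabla H_n(X)\,dt+\sqrt{2/\beta}\,dW$ in $\mathbb R^n$. Its drift is $C^1$ with linear growth, and $e^{-\beta H_n}$ is integrable. It is classical that such a diffusion preserves the probability density proportional to $e^{-\beta H_n}$ [9, Theorem 2.1]. Hence every truncation preserves $\mu$.

Test this against bounded continuous functions of finitely many coordinates and let $n\to\infty$. By Lemma 1(a), $\mu$ is invariant. ∎

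## 4. Comparison of pullback trajectories

We first show that a solution can overtake any *fixed* path of smaller slope.

**Lemma 3.** *If $x\in S(u)$, $y\in S(v)$ and $u>v$, then $\mathbb P(\Phi_{0,1}x\ge y)>0$ and $\mathbb P(\Phi_{0,1}y\le x)>0$.*

*Proof.* Let $W^n_k(t)=W_k(t)+nt\,\mathbf 1_{k\le n}$. Let $X$ and $Y^n$ be the solutions started from $x$ at time $0$ with noises $W$ and $W^n$. By Lemma 1(b), $Z=Y^n-X\ge0$.

Fix $k$. Since $F_k'$ grows at most linearly, for $n\ge k$ we have

$$\dot Z_k\ge\sigma n-2Z_k-|F_k'(X_k+Z_k)-F_k'(X_k)|\ge\sigma n-C_k(1+Z_k)\quad\text{on }[0,1],$$

where $C_k=C_k(W)$ does not depend on $n$. Hence $Y^n_k(1)\to\infty$ as $n\to\infty$.

Also $Y^n(1)\ge X(1)$, and $X(1)\in S(u)$ exceeds $y$ in all but finitely many coordinates. So for every $W$ there is an $n$ with $Y^n(1)\ge y$. Consequently $\mathbb P(Y^n(1)\ge y)>0$ for some deterministic $n$.

By the Cameron–Martin theorem, $W^n$ and $W$ have equivalent laws. This proves the first claim, and the second follows by symmetry. ∎

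Assume (D) until the end of §5. For $t\ge0$ write

$$\Psi_t=\Phi_{-t,0},$$

and let $\mathcal G_t$ be generated by the increments of $W$ on $[-t,0]$. These $\sigma$-fields increase with $t$. The coordinates of $\Psi_tx$ are continuous in $t$, so it suffices to apply martingale theorems along rational $t$.

**Lemma 4.** *Almost surely, the following hold for all $u>v$, $x\in S(u)$ and $y\in S(v)$.*

*(i) There is $c<\infty$ such that $\Psi_tx\ge y-c$ and $\Psi_ty\le x+c$ for all $t\ge0$.*

*(ii) $\displaystyle\limsup_{t\to\infty}\Psi_ty\le\liminf_{t\to\infty}\Psi_tx$.*

*Proof.* By (S1), we have $x\ge\ell_{u'}-j$ and $y\le\ell_{v'}+j$ for some rationals $u'>v'$ and some integer $j$. By monotonicity, it is enough to treat these countably many pairs of shifted rays. So we may fix $x$ and $y$.

(i) Choose $w\in(v,u)$ and an invariant probability measure $\mu$ on $S(w)$. By invariance and Lemma 3,

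$$p:=\mu\{z:z\le x\}=\int\mathbb P(\Phi_{0,1}z\le x)\,\mu(dz)>0.$$

For a constant $c$, put

$$M_t=\mu\{z:\Psi_tz\not\ge y-c\}.$$

For $t'>t$ we have $\Psi_{t'}=\Psi_t\Phi_{-t',-t}$, and $\Phi_{-t',-t}$ is independent of $\mathcal G_t$. Invariance of $\mu$ thus gives $\mathbb E[M_{t'}\mid\mathcal G_t]=M_t$.

If $\Psi_tx\not\ge y-c$, then $\Psi_tz\not\ge y-c$ for every $z\le x$, and so $M_t\ge p$. Doob's maximal inequality yields

$$\mathbb P\big(\Psi_tx\not\ge y-c\text{ for some }t\ge0\big)\le\frac{\mu\{z:z\not\ge y-c\}}{p}.$$

By (S1), the right side tends to $0$ as $c\to\infty$. This proves the first bound, and the second follows by symmetry.

(ii) Take a path $y'$ with slope strictly between $v$ and $u$. By (i), after lowering $y'$ by a constant we may assume that $\mathbb P(\Psi_tx\ge y'\text{ for all }t\ge0)>0$. Define

$$A_t=\{\Phi_{s,-t-1}\,x\ge y'\text{ for all }s\le-t-1\}\cap\{\Phi_{-t-1,-t}\,y'\ge y\}.$$

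The two events on the right are independent. Both have positive probability, the second by Lemma 3. So $q=\mathbb P(A_t)$ is positive, and it does not depend on $t$. Moreover, $A_t$ is independent of $\mathcal G_t$.

On $A_t$, monotonicity gives $\Psi_{t'}x\ge\Psi_ty$ for every $t'\ge t+1$. Hence $\underline x:=\liminf_{t'\to\infty}\Psi_{t'}x$ satisfies $\underline x\ge\Psi_ty$ on $A_t$. For every $k$ and every $a\in\mathbb Q$, it follows that

$$\mathbb P(\underline x_k\ge a\mid\mathcal G_t)\ \ge\ q\,\mathbf 1\{(\Psi_ty)_k\ge a\}.$$

Since $\underline x$ is measurable with respect to $\bigvee_t\mathcal G_t$, Lévy's zero–one law shows that the left side converges almost surely to $\mathbf 1\{\underline x_k\ge a\}$. So, almost surely, $\underline x_k<a$ implies $\limsup_t(\Psi_ty)_k\le a$. Taking all $k$ and all rational $a$ proves (ii). ∎

## 5. Proof of Theorem 2

Property I is Lemma 2. For the rest, define

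$$\xi^v(t)=\liminf_{s\to-\infty}\Phi_{s,t}\,\ell_v,\qquad\xi^v=\xi^v(0),$$

with coordinates a priori in $[-\infty,\infty]$. The variable $\xi^v(t)$ is $\xi^v$ evaluated at the shifted noise $W(t+\cdot)-W(t)$. So the process $\xi^v(\cdot)$ is stationary and nonanticipating. It is nondecreasing in $v$, so the one-sided limits $\xi^{v-}$ and $\xi^{v+}$ exist.

Call $v$ *regular* if $\xi^{v-}=\xi^{v+}$ almost surely. Equivalently, $v$ is a continuity point of the nondecreasing function

$$g_F(v)=\sum_k2^{-k}\,\mathbb E\arctan\xi^v_k.$$

Thus all but countably many slopes are regular.

**Proof of III$_v$ for regular $v$.** Work on the event of Lemma 4, and let $x\in S(v)$. Compare $x$ with the rays $\ell_{v\pm\varepsilon}$ and let $\varepsilon\downarrow0$. Part (i) shows that $\inf_{t\ge0}\Psi_tx$ and $\sup_{t\ge0}\Psi_tx$ belong to $S(v)$. Part (ii) shows that

$$\xi^{v-}\le\liminf_{t\to\infty}\Psi_tx\le\limsup_{t\to\infty}\Psi_tx\le\xi^{v+}.$$

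By regularity and (S2), almost surely $\Psi_tx\to\xi^v$ in $S(v)$ for all $x\in S(v)$.

Shifting time, almost surely $\Phi_{s,m}x\to\xi^v(m)$ in $S(v)$ as $s\to-\infty$, for all integers $m$ and all $x\in S(v)$. For real $t\ge m$, apply the continuous map $\Phi_{m,t}$. This shows that $\Phi_{s,t}x$ converges in $S(v)$ to a limit independent of $x$. Taking $x=\ell_v$ identifies the limit as $\xi^v(t)$. Applying $\Phi_{t,t'}$ then gives $\Phi_{t,t'}\xi^v(t)=\xi^v(t')$ for all $t\le t'$.

Let $\zeta$ be any stationary global solution in $S(v)$, and let $\varepsilon>0$. By tightness and (S2), there are $a,b\in S(v)$ with $\mathbb P(a\le\zeta(-n)\le b)\ge1-\varepsilon$ for all $n$. With probability at least $1-\varepsilon$, this event occurs for infinitely many $n$. For these $n$,

$$\Phi_{-n,t}\,a\le\zeta(t)\le\Phi_{-n,t}\,b\qquad(t\ge-n).$$

Both bounds tend to $\xi^v(t)$. Since $\varepsilon$ is arbitrary, almost surely $\zeta(t)=\xi^v(t)$ for all $t$.

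**Proof of II$_v$ for regular $v$.** Let $\mu_v$ be the law of $\xi^v$. It is invariant because $\xi^v(\cdot)$ is a stationary nonanticipating solution. For $x\in S(v)$ and bounded continuous $\phi:S(v)\to\mathbb R$,

$$\mathbb E\,\phi(\Phi_{0,t}x)=\mathbb E\,\phi(\Psi_tx)\longrightarrow\int\phi\,d\mu_v.$$

This is mixing. Integrating it against any invariant probability measure $\rho$ on $S(v)$ gives $\rho=\mu_v$.

**Proof of IV.** First let $u>v$ be regular, and put $Z(t)=\xi^u(t)-\xi^v(t)$. Almost surely, each $Z_k$ is a nonnegative $C^1$ function on $\mathbb R$.

Suppose $Z_k(0)=0$ for some $k\ge1$. Then $Z_k$ has a minimum at time $0$ and the force terms cancel there, so

$$0=\dot Z_k(0)=Z_{k-1}(0)+Z_{k+1}(0).$$

Hence $Z_{k+1}(0)=0$, and by induction $Z_j(0)=0$ for all $j\ge k$. This contradicts $Z_j(0)/j\to u-v>0$. So all $Z_k(0)$ are positive, and

$$\delta:=\inf_kZ_k(0)/k>0.$$

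Let $x\in S(u)$ and $y\in S(v)$. Once $\Psi_tx$ and $\Psi_ty$ are within $\delta/2$ of their limits in $\|\cdot\|_1$, they are ordered. Therefore

$$\mathbb P(\Phi_{0,t}x\ge\Phi_{0,t}y)=\mathbb P(\Psi_tx\ge\Psi_ty)\longrightarrow1.$$

By continuity and monotonicity, the event on the left equals $\{\tau\le t\}$. So $\tau$ is an almost surely finite stopping time, and the order persists from time $\tau$ on.

Apply this to the countably many pairs $(\ell_{u'}-j,\ \ell_{v'}+j)$, where $j$ is an integer and $u'>v'$ lie in a countable dense set of regular slopes. Now let $u>v$, $x\in S(u)$ and $y\in S(v)$ be arbitrary. By (S1), one of these pairs satisfies $x\ge\ell_{u'}-j$ and $y\le\ell_{v'}+j$. When that pair becomes ordered, so do the solutions from $x$ and $y$. This proves IV and Theorem 2. ∎

## 6. Proof of Theorem 1

By (H) and Markov's inequality, the event

$$\|F_k\|_{C^2[j-1,j+1]}>\frac3\eta\log(2+k+|j|)$$

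has probability at most $C(2+k+|j|)^{-3}$. This is summable over $k\ge1$ and $j\in\mathbb Z$, so (G) holds almost surely. Hence I holds. Together with (E) for rational slopes, it gives (D), and hence IV.

It remains to show that each given $v$ is regular for almost every $F$. Let $F^a_k(r)=F_k(r-ak)$. This shear preserves (G). It also preserves the law of $F$, because the $F_k$ are independent and stationary.

Since $\Delta_k\ell_a=0$, adding $\ell_a$ turns solutions for $F$ into solutions for $F^a$ with the same noise. Thus

$$\xi^{v+a}(F^a,W)=\xi^v(F,W)+\ell_a,$$

and $v$ is regular for $F$ exactly when $v+a$ is regular for $F^a$. So the probability that $v$ is not regular does not depend on $v$.

The set $\{(F,v):g_F(v-)\ne g_F(v+)\}$ is measurable, and its section at each $F$ is countable. Integrating over $v\in[0,1]$ and using Fubini's theorem shows that this probability is zero.

By §5, II$_v$ and III$_v$ hold for almost every $F$. Any Gibbs measure on $S(v)$ is invariant by I, so it equals $\mu_v$, and one exists by (E). ∎

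In particular, the rational slopes can be used in the proof of IV. The exceptional sets for pullback convergence and ordering are then countable unions of sets measurable in $(F,W)$. So these conclusions also hold for almost every pair $(F,W)$.

## 7. Supplement: periodic potentials

**Proposition 3.** *If (H) holds and $F_1$ is almost surely $1$-periodic, then (E) holds. Hence so do all conclusions of Theorem 1.*

An example is $F_k(r)=\cos 2\pi(r+U_k)$ with $U_k$ independent and uniform on $[0,1]$. It violates the flatness assumption of [1].

*Proof.* The map $x\mapsto x+\ell_a$ sends Gibbs measures for $F$ to Gibbs measures for $F^a$, since it changes $H_n$ only by a function of $x_{n+1}$. So it suffices to treat $v=0$.

Let $\gamma$ be the centered Gaussian density of variance $1/\beta$. Define probability measures on $\mathbb R^n$ by

$$\nu_n(dx)=\frac1{\mathcal Z_n(F)}\prod_{k=1}^n\gamma(x_k-x_{k-1})\,e^{-\beta F_k(x_k)}\,dx.$$

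For $N>n$, let $h_{n,N}(x_n)$ be the integral over $x_{n+1},\dots,x_N$ of the product of the factors with $n<k\le N$. This is the convolution of $\gamma$ with a positive $1$-periodic function. The periodization $\sum_j\gamma(\cdot+j)$ is smooth and positive, so there is $K=K(\beta)$ with

$$|h_{n,N}'|\le Kh_{n,N},\qquad\max h_{n,N}\le e^K\min h_{n,N}.\tag{3}$$

In particular $\mathcal Z_N\le e^K\mathcal Z_n\,h_{n,N}(0)$, and $h_{n,N}(0)$ is $\mathcal Z_{N-n}$ for the potential $(F_{n+k})_{k\ge1}$. Also $|\log\mathcal Z_n|\le\beta\sum_{k\le n}\sup|F_k|$, which is integrable. By Kingman's subadditive ergodic theorem, $n^{-1}\log\mathcal Z_n$ converges almost surely to a finite constant.

The potentials $F^{-a}$ and $F$ have the same law. So the substitution $x\mapsto x+\ell_a$ gives, almost surely for all rational $a$,

$$\int e^{\beta ax_n}\,d\nu_n=e^{n\beta a^2/2}\,\frac{\mathcal Z_n(F^{-a})}{\mathcal Z_n(F)}=e^{n\beta a^2/2+o(n)}.$$

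By Markov's inequality,

$$\nu_n(|x_n|\ge an)\le e^{-n\beta a^2/2+o(n)}\qquad(a\in\mathbb Q,\ a>0).\tag{4}$$

The marginal of $\nu_N$ on $\mathbb R^n$ has density proportional to $h_{n,N}(x_n)$ with respect to $\nu_n$. By (3), these periodic densities are bounded by $e^K$ and uniformly Lipschitz. Along a diagonal subsequence of $N$, they converge uniformly to a limit $h_n(x_n)$ for every $n$.

The measures $h_n(x_n)\,\nu_n(dx)$ are consistent, so they define a probability measure $\mu$ on paths. Each of these marginals is the Boltzmann weight times a function of the last coordinate, so $\mu$ is Gibbs. Since $h_n\le e^K$, estimate (4) and Borel–Cantelli give $\mu(S(0))=1$. ∎
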